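\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\nn}{\mathfrak n}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A short proof of local rigidity for Siegel Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yu proved that, for $\beta\geq1$, the number of particles of Siegel Brownian
motion in any half-line is within $O(\log N)$ of its deterministic prediction.
We derive this from one supermartingale, a weighted area integral of the
hyperbolic cosine of the error in the logarithmic potential. One integration
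by parts replaces the random characteristics, stopping times and grid of the
original proof. A separate short argument shows that at a fixed time the
largest particle is within $O(N^{-2/3}(\log N)^{2/3})$ of the edge, which
improves the exterior bound $O(N^{-2/3}(\log N)^2)$.
\end{abstract}

\maketitle

\section{Introduction}
Menon and Yu~\cite{MY} obtained Siegel Brownian motion by projecting a
diffusion on the Siegel half-space to a space of orbits. In the normalization
of~\cite{Yu}, it is the particle system
\begin{equation}\label{eq:sde}
 \dd\sigma_i=\frac1N\Big(\coth\sigma_i+\sum_{j\neq i}
 \frac{\sinh\sigma_i}{\cosh\sigma_i-\cosh\sigma_j}\Big)\dd t
 +\sqrt{\frac2{\beta N}}\,\dd B_i,\qquad i=1,\dots,N.
\end{equation}
It is a hyperbolic relative of Dyson Brownian motion and one of the radial
Heckman--Opdam processes of Schapira~\cite{Sch}.

Rigidity for such systems is usually proved by following the resolvent along
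the characteristics of a Burgers equation. See~\cite{HL,AL} for local laws,
\cite{AH,AgH,HX} for the exclusion of outliers, and~\cite{vSW} for random
characteristics. The closest work to ours is that of Yu~\cite{Yu}, who used
the logarithmic potential in place of the resolvent and reached the precision
$(\log N)/N$ for~\eqref{eq:sde}. That proof follows the error along a random
flow. Since the backward flow is not adapted, it starts the forward flow from
$N^{19}$ grid points, stops each trajectory near the real axis, and takes a
union bound. It then passes to general points by inverting the flow and
estimating its derivative.

The purpose of this paper is to show that the flow is not needed. Let $X$ be
$N$ times the error in the potential. We integrate $\cosh|X|$ over the strip
$0<\Im z<\pi$ against a fixed weight containing a power of $\sin(\Im z)$.
After an integration by parts, the transport term becomes a negative term
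proportional to that power, and it absorbs all the It\^o corrections. The
integral is then a supermartingale up to a factor $e^{-11t}$. The maximal
inequality controls all times at once, and the mean value property controls
all points at once.

Several ingredients come from~\cite{Yu}: the transport equation for $X$, the
Ward type inequality, the construction and Lipschitz bound of the limit, and
the passage from the potential to the counting function. All of them are
proved again below. Testing a nonlinear function of the solution of a
transport equation against a weight is a standard device, familiar
from~\cite{DL}.

For the edge we use explicit positive eigenfunctions of the generator. They
arise from a kernel function identity of Calogero--Sutherland type,
see~\cite{Ser,LT}, which we verify directly. Related polynomial martingales
appear in~\cite{RV}. Our use of these eigenfunctions is modeled on the tilting
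by rank one spherical integrals in~\cite{GH}.

\subsection{Main results}
Let $\beta\geq1$ and $N\geq2$. The initial configuration
$0\leq\sigma_1(0)\leq\dots\leq\sigma_N(0)=M$ is deterministic, with empirical
measure $\mu_0$. As in~\cite{Yu}, the process is continuous on $[0,\infty)$,
and for $t>0$ it satisfies $0<\sigma_1<\dots<\sigma_N$ and~\eqref{eq:sde}.
The constants $C,c>0$ do not depend on $N$ and may change from one occurrence
to the next.

On the strip $\cS=\{z=E+\ii\eta:E\in\mathbb R,\ 0<\eta<\pi\}$ put
\[
 S_N(z,t)=\frac1N\sum_{i=1}^N\log(\cosh z-\cosh\sigma_i(t)),\qquad
 m_N=\partial_zS_N .
\]
The branch is fixed by writing, with principal logarithms on the right,
\begin{equation}\label{eq:branch}
 \log(\cosh z-\cosh\sigma)=\log2+\log\sinh\frac{z-\sigma}2
 +\log\sinh\frac{z+\sigma}2 .
\end{equation}
Let $S_0,m_0$ be the values of $S_N,m_N$ at $t=0$, and let
$Z(\xi,t)=\xi+tm_0(\xi)$. By Lemma~\ref{lem:limit} below, the equation
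$Z(\xi,t)=z$ has exactly one root $\xi=\Xi(z,t)$ in $\cS$. The deterministic
prediction and the error are
\begin{equation}\label{eq:Sinf}
 S_\infty(z,t)=S_0(\xi)+\frac t2\big(m_0(\xi)^2+1\big),\qquad
 \Delta_N=S_N-S_\infty .
\end{equation}
For $E\geq0$ and $t>0$, the counting functions are
\[
 \nn_N(E,t)=1+\frac1N\#\{i:\sigma_i(t)\leq E\},\qquad
 \nn_\infty(E,t)=2-\frac1\pi\Im S_\infty(E+\ii0^+,t).
\]
For $E>0$ all these definitions agree with those of~\cite{Yu}.

\begin{theorem}\label{thm:count}
Let $D>0$ and $M\leq N$. There is a constant $C$, depending only on $D$, such
that with probability at least $1-N^{-D}$,
\[
 \sup_{E\geq0}|\nn_N(E,t)-\nn_\infty(E,t)|\leq C\,\frac{\log N+t+t^{-1/2}}N
 \qquad\text{for all }t>0 .
\]
\end{theorem}

Restricting to a fixed $\mu_0$ and to $t\leq\frac13\log N$ gives
\cite[Theorem~1]{Yu}. We deduce Theorem~\ref{thm:count} from an explicit bound
on the potential.

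\begin{theorem}\label{thm:pot}
Let $a>0$. With probability at least $1-e^{-a}$, for all $z\in\cS$ and
$t\geq0$,
\begin{equation}\label{eq:explicit}
 N|\Delta_N(z,t)|\leq a+11t+\log(1+E^2)+13\log\frac1{\sin\eta}+12 .
\end{equation}
Consequently, for $D>0$ there is a constant $C$, depending only on $D$, such
that with probability at least $1-N^{-D}$,
\begin{equation}\label{eq:pot}
 |\Delta_N(z,t)|\leq C\,\frac{\log N+t+\log(1+E^2)}N
 \qquad\text{whenever }t\geq0,\ N^{-2}\leq\eta<\pi .
\end{equation}
\end{theorem}

This contains \cite[Theorem~2]{Yu}. Our last result concerns the rightmost
edge $E_0=\sup\{E\geq 0:\nn_\infty(E,t)<2\}$.

\begin{theorem}\label{thm:edge}
Fix $\beta\geq1$, $t>0$, $D>0$ and a finitely supported $\mu_0$ with rational
weights. There is a constant $C$ such that, for all large $N$ for which
$\mu_0$ is an empirical measure of $N$ points, with probability at least
$1-N^{-D}$,
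\[
 |\sigma_N(t)-E_0|\leq C\Big(\frac{\log N}N\Big)^{2/3}.
\]
\end{theorem}

The upper bound in \cite[Theorem~3]{Yu} is $E_0+CN^{-2/3}(\log N)^2$, under
regularity assumptions on the edge. We need no such assumptions. The auxiliary
estimate \cite[Theorem~4]{Yu}, which serves there to prove that upper bound,
is neither used nor reproved here.

\subsection{Organization of this paper}
Section~\ref{sec:pre} collects three elementary lemmas.
Section~\ref{sec:apriori} constructs the supermartingale and proves
Theorems~\ref{thm:pot} and~\ref{thm:count}. Section~\ref{sec:edge} proves
Theorem~\ref{thm:edge} and is not needed for the other two theorems. Two
routine proofs are placed in the Appendix.

\section{Notation and preliminaries}\label{sec:pre}
For functions of $z$, a prime denotes $\partial_z$. We identify $\mathbb C$
with $\mathbb R^2$ and write $\dd A$ for area measure.

\subsection{A Ward type inequality}
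For a function $m$ on $\cS$, define
\[
 Q_m(z)=1-\cot\eta\;\Im m(z).
\]
Call $m$ \emph{admissible} if it is holomorphic, $\Im m<0$, and
$|m|^2\leq2Q_m-1$. Since $Q_m$ is affine in $m$, convex combinations of
admissible functions are admissible. The formulas
\begin{equation}\label{eq:coth}
 \Im\coth\frac z2=\frac{-\sin\eta}{\cosh E-\cos\eta},\qquad
 \Big|\coth\frac z2\Big|^2=1+\frac{2\cos\eta}{\cosh E-\cos\eta}
\end{equation}
show that $\coth\frac{z-\sigma}2$ is admissible, with equality, for every real
$\sigma$. By~\eqref{eq:branch}, $m_N$ is the average of the $2N$ functions
$\coth\frac{z\pm\sigma_i}2$, so it is admissible too.

\begin{lemma}\label{lem:ward}
If $m$ is admissible, then $|m|\leq Q_m$, $|m'|\leq Q_m$ and
$|m|\leq2/\sin\eta$. Moreover, $|m|\leq1$ for $\eta\geq\pi/2$.
\end{lemma}
\begin{proof}
We have $|m|\leq\frac12(1+|m|^2)\leq Q_m$, and $Q_m\leq1$ for $\eta\geq\pi/2$.
The defining inequality can be written as $|m+\ii\cot\eta|\leq1/\sin\eta$.
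It gives $|m|\leq2/\sin\eta$ and $|\Im m|\leq\cot\frac\eta2$. The hyperbolic
metric of $\cS$ is $|\dd z|/\sin\eta$, so the Schwarz--Pick lemma yields
\[
 |m'|\leq\frac{|\Im m|}{\sin\eta}
 =|\Im m|\Big(\cot\eta+\tan\frac\eta2\Big)\leq Q_m .\qedhere
\]
\end{proof}

\subsection{The deterministic limit}
The functions $S_0$ and $m_0$ extend analytically across $(M,\infty)$, with
real values there.

\begin{lemma}\label{lem:limit}
For $z\in\cS$ and $t\geq0$, the equation $Z(\xi,t)=z$ has a unique root in
$\cS$. Furthermore:
\begin{enumerate}
\item[(a)] $m_\infty:=S_\infty'=m_0\circ\Xi$ is admissible, and
 $\partial_tS_\infty=\frac12(1-m_\infty^2)$.
\item[(b)] For $t>0$, $|m_\infty|^2\leq1+2/t$. Thus $S_\infty(\cdot,t)$
 extends to a Lipschitz function on the closed strip.
\item[(c)] If $t>0$, $\xi>M$ is real and $\partial_\xi Z(\xi,t)>0$, then
 \eqref{eq:Sinf} holds at the real point $z=Z(\xi,t)$. In particular,
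 $\nn_\infty(E,t)=2$ for $E\geq M+2t+3$.
\end{enumerate}
\end{lemma}
The proof is given in Section~\ref{app:limit}.

\subsection{The equation for the potential}
Let $\cL$ be the generator of~\eqref{eq:sde}, and let
$q_i=\sinh\sigma_i/(\cosh z-\cosh\sigma_i)$.

\begin{lemma}\label{lem:ito}
We have $\partial_{\sigma_i}(NS_N)=-q_i$ and
\[
 \cL(NS_N)=\frac N2(1-m_N^2)+r,\qquad\text{where}\quad
 r=\frac1\beta m_N'+\frac1{2N}\sum_iq_i^2 .
\]
Moreover, $\frac1N\sum_i|q_i|^2\leq2Q_{m_N}$ and $|r|\leq2Q_{m_N}$.
\end{lemma}
The computation is in Section~\ref{app:ito}. These coefficients remain bounded
when particles meet. So It\^o's formula, first applied on time intervals away
from $0$, remains valid down to $t=0$.

\section{An a priori bound}\label{sec:apriori}
Set $X=N\Delta_N$ and $w=\frac12(m_N+m_\infty)$. The function $w$ is
admissible, and $Q_{m_N}\leq2Q_w$ because $Q_{m_\infty}\geq0$. Since
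$\frac N2(m_N^2-m_\infty^2)=wX'$, Lemmas~\ref{lem:limit} and~\ref{lem:ito}
give, for each fixed $z\in\cS$,
\begin{equation}\label{eq:transport}
 \dd X=(-wX'+r)\,\dd t-\sqrt{\frac2{\beta N}}\sum_iq_i\,\dd B_i,\qquad
 X(z,0)=0 .
\end{equation}

\subsection{The supermartingale}
We use the weight
\[
 \rho(z)=\frac{\sin^{11}\eta}{1+E^2},\qquad \int_\cS\rho\,\dd A\leq\pi^2 .
\]

\begin{lemma}\label{lem:super}
Let $F:\mathbb R^2\to(0,\infty)$ be smooth and bounded, with bounded first and
second derivatives. Suppose that $|DF|\leq F$ and $D^2F\leq F\cdot I$. Then
\[
 e^{-11t}\int_\cS F(X(z,t))\,\rho(z)\,\dd A
\]
is a continuous supermartingale.
\end{lemma}
\begin{proof}
View $w$ as the planar vector field $(\Re w,\Im w)$. Since $X$ is holomorphic,
$DF(X)[wX']=w\cdot\nabla(F\circ X)$. By~\eqref{eq:transport} and
Lemma~\ref{lem:ito}, the drift of $F(X)$ is therefore at most
\begin{equation}\label{eq:drift}
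 -w\cdot\nabla(F\circ X)+\Big(|r|+\frac1{\beta N}\sum_i|q_i|^2\Big)F(X)
 \leq-w\cdot\nabla(F\circ X)+8Q_wF(X).
\end{equation}
On the other hand, the Cauchy--Riemann equations and Lemma~\ref{lem:ward} give
\begin{equation}\label{eq:div}
\begin{aligned}
 \frac{\operatorname{div}(\rho w)}\rho
 &=2\Re w'-\frac{2E}{1+E^2}\Re w+11\cot\eta\;\Im w\\
 &\leq2Q_w+Q_w+11(1-Q_w)=11-8Q_w .
\end{aligned}
\end{equation}

By Lemmas~\ref{lem:ward} and~\ref{lem:ito}, all coefficients in It\^o's formula
for $F(X)$ are bounded by a deterministic multiple of $\sin^{-2}\eta$, which is
integrable against $\rho$. By the ordinary and stochastic Fubini theorems, we
may integrate that formula against $\rho\,\dd A$, and the stochastic term is a
true martingale. We may also integrate the transport term by parts. There are
no boundary terms, because $F$ is bounded and
$|\rho w|\leq2\sin^{10}\eta/(1+E^2)$. By~\eqref{eq:drift} and~\eqref{eq:div},
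the drift of $\int F(X)\rho\,\dd A$ is at most
\[
 \int_\cS F(X)\big(\operatorname{div}(\rho w)+8Q_w\rho\big)\dd A
 \leq11\int_\cS F(X)\rho\,\dd A .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:pot}}
The function $G(x)=\cosh|x|$ is smooth on $\mathbb R^2$, with $|DG|\leq G$ and
$0\leq D^2G\leq G\cdot I$. The function $\phi_n(y)=y/(1+y/n)$ is increasing and
concave for $y>0$, with $y\phi_n'\leq\phi_n\leq n$ and $y^2|\phi_n''|\leq2n$.
Hence Lemma~\ref{lem:super} applies to $F=\phi_n\circ G$, and the resulting
nonnegative supermartingale starts below $\pi^2$. Apply the maximal inequality
and let $n\to\infty$. By monotone convergence, with probability at least
$1-e^{-a}$,
\begin{equation}\label{eq:area}
 \int_\cS\cosh|X(z,t)|\,\rho(z)\,\dd A\leq\pi^2e^{a+11t}
 \qquad\text{for all }t\geq0 .
\end{equation}

Given $z\in\cS$, let $B$ be the disc with center $z$ and radius
$b=\frac12\sin\eta$. It lies in $\cS$, and $\rho\geq b^{11}/(2+2E^2)$ on it.
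The mean value property of $X$, Jensen's inequality for $G$,
and~\eqref{eq:area} give
\[
 \tfrac12e^{|X(z,t)|}\leq\frac1{\pi b^2}\int_B\cosh|X|\,\dd A
 \leq\frac{2\pi(1+E^2)}{b^{13}}\,e^{a+11t}.
\]
As $\log(4\pi\cdot2^{13})<12$, this is~\eqref{eq:explicit}. Taking $a=D\log N$
proves~\eqref{eq:pot} for $N^{-2}\leq\eta\leq\pi-1/N$. The remaining values of
$\eta$ follow because $|\Delta_N'|\leq2$ for $\eta\geq\pi/2$, by
Lemma~\ref{lem:ward}.\qed

\subsection{Proof of Theorem~\ref{thm:count}}
Take $h=N^{-1}$ and $\eta=N^{-2}$, and let
$\theta(x)=\arg\sinh\frac{x+\ii\eta}2\in(0,\pi)$. Then
$\cot\theta(x)=\tanh\frac x2\cot\frac\eta2$. Thus $\theta$ is decreasing,
$\theta(-x)=\pi-\theta(x)$, and
$\theta(h)\leq\tan\frac\eta2\coth\frac h2\leq3/N$. It follows that
\[
 \theta(x+h)-\frac3N\leq\pi\mathbf 1_{\{x<0\}}\leq\theta(x-h)+\frac3N .
\]
Summing over the points $x=E\pm\sigma_i(t)$ and using~\eqref{eq:branch}, we get
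\[
 \Im S_N(E+h+\ii\eta,t)-\frac6N\leq\pi\big(2-\nn_N(E,t)\big)
 \leq\Im S_N(E-h+\ii\eta,t)+\frac6N .
\]
Since $\pi(2-\nn_\infty(E,t))=\Im S_\infty(E,t)$, Lemma~\ref{lem:limit}(b)
yields
\[
 \pi|\nn_N(E,t)-\nn_\infty(E,t)|
 \leq\max_\pm|\Delta_N(E\pm h+\ii\eta,t)|+\frac2N\sqrt{1+\frac2t}+\frac6N .
\]
On the event~\eqref{eq:pot}, this proves the theorem for $E\leq M+2t+3$. From
that point on, $\nn_\infty=2$ by Lemma~\ref{lem:limit}(c), while $2-\nn_N$ is
nonnegative and nonincreasing in $E$. So the bound holds for all $E\geq0$.\qed

\section{The largest particle}\label{sec:edge}
In this section $\beta,t,D,\mu_0$ are fixed, constants may depend on them, and
$N$ is large. We drop the argument $t$ and write $s=S_\infty(\cdot,t)$.

\subsection{The limiting edge}
On $(M,\infty)$, the function $m_0$ decreases from $\infty$ to $1$, with
$m_0'<0$ and $m_0''>0$. Hence $Z$ has a unique critical point $\xi_*$ there,
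which is a nondegenerate minimum. Put $v_*=m_0(\xi_*)>1$.

\begin{lemma}\label{lem:shape}
We have $E_0=Z(\xi_*)$, and $2-\nn_\infty(E_0-\kappa)\geq c\kappa^{3/2}$ for
small $\kappa>0$. On $[E_0,\infty)$ the function $s$ is real, and $s'$ is
decreasing and locally $\frac12$-H\"older. Finally, $s'(E_0)=v_*$ and
$s(E_0)=S_0(\xi_*)+\frac t2(v_*^2+1)$.
\end{lemma}
\begin{proof}
Let $E_*=Z(\xi_*)$. By Lemma~\ref{lem:limit}(c), on $(E_*,\infty)$ the function
$s$ is given by~\eqref{eq:Sinf} with real $\xi>\xi_*$. So $s$ is real there,
and $s'=m_0(\xi)$ is smooth and decreasing. The value at $E_*$ follows by
continuity.

Near $\xi_*$, write $Z=E_*+\omega^2$, where $\omega$ is conformal, real on the
real axis, and $\omega'(\xi_*)>0$. For $z\in\cS$ near $E_*$, the point
$\omega^{-1}(\sqrt{z-E_*})$ lies in $\cS$, so it equals $\Xi(z)$. Therefore
$s'$ is an analytic function of $\sqrt{z-E_*}$, and
\[
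 s'(z)=v_*-c\sqrt{z-E_*}+O(|z-E_*|),\qquad c=-m_0'(\xi_*)/\omega'(\xi_*)>0 .
\]
This gives the H\"older bound. Integration gives
$\Im s(E_*-\kappa)=\frac23c\kappa^{3/2}+O(\kappa^2)$, and in particular
$E_*=E_0$.
\end{proof}

\subsection{Positive eigenfunctions}
Put $\ell=\beta N/2$ and $v_k=1+k/\ell$. For real $x>\sigma_N$, define
coefficients $g_k=g_k(\sigma)$ by
\begin{equation}\label{eq:psi}
 \psi(x):=e^{-\ell S_N(x)}
 =2^\ell e^{-\ell x}\exp\Big(\sum_{n\geq1}\frac{p_n}ne^{-nx}\Big)
 =\sum_{k\geq0}g_ke^{-\ell v_kx},
\end{equation}
where $p_n=\beta\sum_i\cosh(n\sigma_i)$. Each $g_k$ is smooth and positive, and
$g_0=2^\ell$.

\begin{lemma}\label{lem:g}
For $0\leq j<k$ and real $\xi>M$,
\begin{gather}
 g_k\geq\frac1{2k}\,e^{(k-j)\sigma_N}g_j,\label{eq:newton}\\
 \ell^{-1}\log\mathbb E\,g_k(\sigma(t))
 \leq\frac t2(v_k^2-1)+v_k\xi-S_0(\xi).\label{eq:mean}
\end{gather}
\end{lemma}
\begin{proof}
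Differentiating~\eqref{eq:psi} in $x$ gives $kg_k=\sum_{n=1}^kp_ng_{k-n}$.
Since $p_n\geq\frac12e^{n\sigma_N}$, we obtain~\eqref{eq:newton}.

The identities of Lemma~\ref{lem:ito} extend to real $z=x>\sigma_N$. When we
apply $\cL$ to $\psi=\exp(-\frac\beta2NS_N)$, the terms $q_i^2$ cancel:
\[
 \frac{\cL\psi}\psi=-\frac\beta2\cL(NS_N)+\frac\beta{4N}\sum_iq_i^2
 =\frac\ell2(m_N^2-1)-\frac12m_N'=\frac{\psi''}{2\ell\psi}-\frac\ell2 .
\]
Comparing coefficients gives $\cL g_k=\frac\ell2(v_k^2-1)g_k$. So
$e^{-\ell\tau(v_k^2-1)/2}g_k(\sigma(\tau))$, $\tau\geq0$, is a positive local
martingale, and hence a supermartingale. At time $0$, keeping one term
of~\eqref{eq:psi} gives $g_k\leq e^{\ell(v_k\xi-S_0(\xi))}$. This
proves~\eqref{eq:mean}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:edge}}
Let $\delta=(\log N/N)^{1/3}$, so that $\ell\delta^3=\frac\beta2\log N$. We
work on the events of Theorem~\ref{thm:count} and~\eqref{eq:pot}, with $D+1$ in
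place of $D$. If $\sigma_N\leq E_0-\kappa$, then $\nn_N(E_0-\kappa)=2$. For
$\kappa$ a large multiple of $\delta^2$, this contradicts
Theorem~\ref{thm:count} and Lemma~\ref{lem:shape}. Hence
$\sigma_N\geq E_0-C\delta^2$. For the opposite inequality we estimate one
coefficient $g_k$ from both sides.

\emph{Upper bound on the coefficients.} For $v>1$, let $\xi_v>M$ solve
$m_0(\xi_v)=v$, and put $\Lambda(v)=\frac t2(v^2-1)+v\xi_v-S_0(\xi_v)$. Then
$\Lambda'(v)=Z(\xi_v)$, so by Lemma~\ref{lem:shape},
\[
 \Lambda(v_*)=v_*E_0-s(E_0),\qquad\Lambda'(v_*)=E_0,\qquad\Lambda''(v_*)=0 .
\]
Apply~\eqref{eq:mean} with $\xi=\xi_{v_k}$, Taylor's formula and Markov's
inequality. With probability at least $1-N^{-D-1}$, all of the $O(N)$ indices
$k$ with $v_*\leq v_k\leq v_*+1$ satisfy
\begin{equation}\label{eq:upper}
 \ell^{-1}\log g_k\leq v_kE_0-s(E_0)+C(v_k-v_*)^3+C\delta^3 .
\end{equation}
We work on this event as well. Such indices have $cN\leq k\leq CN$, so
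\eqref{eq:newton} with $j=0$ already gives $\sigma_N\leq C$.

\emph{Lower bound on one coefficient.} We may assume $\sigma_N>E_0$. Put
$\eps=\delta^2$ and $x=\sigma_N+2\eps$, and let $|y-x|\leq\eps$. On the segment
from $y$ to $y+\ii N^{-2}$, we have $|m_N|\leq\coth\frac\eps2\leq N$
by~\eqref{eq:coth}, and $|m_\infty|\leq C$. Thus~\eqref{eq:pot} gives
$|S_N(y)-s(y)|\leq C\delta^3$. By the H\"older bound on $s'$,
\begin{equation}\label{eq:affine}
 |S_N(y)-s(x)-s'(x)(y-x)|\leq C\delta^3 .
\end{equation}
The numbers $P_j=g_je^{-\ell v_jx}/\psi(x)$ are positive and sum to $1$.
By~\eqref{eq:affine},
\[
 \sum_jP_j\,e^{\pm\ell\eps(v_j-s'(x))}
 =e^{\mp\ell\eps s'(x)}\,\frac{\psi(x\mp\eps)}{\psi(x)}\leq e^{C\ell\delta^3}.
\]
So, for a large constant $K\geq1$, the indices with $|v_j-s'(x)|\leq K\delta$
carry at least half of the mass. There are at most $N$ of them, so we can
choose one with $P_j\geq1/(2N)$.

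Let $k$ be the least index with $v_k>v_*+K\delta$. Then $j<k$, because
$s'(x)\leq v_*$, and $\delta\leq v_k-v_*\leq(K+1)\delta$. We now have
\begin{align*}
 \ell^{-1}\log g_k
 &\geq(v_k-v_j)\sigma_N+v_jx-S_N(x)-C\delta^3\\
 &\geq v_k\sigma_N+2\eps s'(x)-s(x)-C\delta^3\\
 &\geq v_k\sigma_N-s(\sigma_N)-C\delta^3\\
 &\geq v_kE_0-s(E_0)+(v_k-v_*)(\sigma_N-E_0)-C\delta^3 .
\end{align*}
The first line uses~\eqref{eq:newton} and $P_j\geq1/(2N)$. The second
uses~\eqref{eq:affine} and $v_j\geq s'(x)-K\delta$. The third uses the H\"older
bound on $s'$, and the fourth uses $s'\leq v_*$.

Comparison with~\eqref{eq:upper} gives $\delta(\sigma_N-E_0)\leq C\delta^3$, as
required. The three exceptional events have total probability at most
$3N^{-D-1}\leq N^{-D}$.\qed

\section{Appendix}
\subsection{Proof of Lemma~\ref{lem:limit}}\label{app:limit}
Since $\Im m_0<0$, every root in $\cS$ has $\Im\xi\geq\eta$. Consider the
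rectangle $[-R,R]\times[\eta/2,\pi]$. The function $m_0$ is holomorphic near
it, bounded on it uniformly in $R$, and real on its top side. For
$0\leq\tau\leq t$, the function $Z(\cdot,\tau)-z$ has negative imaginary part
on the bottom side and positive imaginary part on the top side. For large $R$
it does not vanish on the vertical sides. By the argument principle, its number
of zeros inside does not depend on $\tau$, and this number is $1$ at $\tau=0$.
The root is therefore unique and simple, so $\Xi$ is holomorphic in $z$ and
smooth in $t$.

Differentiating $z=\xi+tm_0(\xi)$ and~\eqref{eq:Sinf} gives
\[
 \dd S_\infty=m_0(\xi)\,\dd z+\tfrac12\big(1-m_0(\xi)^2\big)\dd t .
\]
With $y=\Im\xi\geq\eta$, admissibility of $m_0$ reads
$|m_\infty(z,t)|^2\leq1+2\cot y\,|\Im m_\infty(z,t)|$. The bound
$\cot y\leq\cot\eta$ completes the proof of (a). The bounds $\cot y\leq1/y$ and
$t|\Im m_\infty|=y-\eta<y$ prove (b).

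In the setting of (c), the local inverse of $Z(\cdot,t)$ is real and increasing
on the real axis. It maps the upper half of a small disc into $\cS$, so it
agrees with $\Xi$ there. This proves the first claim. For $\xi\geq M+t+1$, we
have $m_0'(\xi)\geq-2/(t+1)^2$, and hence $\partial_\xi Z\geq\frac12$. Finally,
\[
 Z(M+t+1,t)\leq M+t+1+t\coth\tfrac{t+1}2\leq M+2t+3 ,
\]
so $S_\infty(\cdot,t)$ is real on $[M+2t+3,\infty)$.\qed

\subsection{Proof of Lemma~\ref{lem:ito}}\label{app:ito}
Let $f_i=\log(\cosh z-\cosh\sigma_i)$ and $u_i^\pm=\coth\frac{z\pm\sigma_i}2$.
By~\eqref{eq:branch},
\begin{gather*}
 c_i:=\partial_zf_i=\frac{\sinh z}{\cosh z-\cosh\sigma_i}=\frac{u_i^-+u_i^+}2,\\
 -\partial_{\sigma_i}f_i=q_i=\frac{u_i^--u_i^+}2,\qquad
 \partial_{\sigma_i}^2f_i=\partial_z^2f_i .
\end{gather*}
From $\sinh^2\sigma_i=\sinh^2z-(\cosh^2z-\cosh^2\sigma_i)$ we obtain
\[
 -q_i\coth\sigma_i=\frac{1-c_i^2+q_i^2}2,\qquad
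 -\frac{q_i\sinh\sigma_i-q_j\sinh\sigma_j}{\cosh\sigma_i-\cosh\sigma_j}
 =1-c_ic_j .
\]
Symmetrizing the interaction term in $i$ and $j$, we find
\[
 \cL(NS_N)=\frac1\beta m_N'+\frac1{2N}\sum_i(1-c_i^2+q_i^2)
 +\frac1{2N}\sum_{i\neq j}(1-c_ic_j).
\]
This is the stated formula, since $\sum_ic_i=Nm_N$. Next,
$|q_i|^2\leq\frac12(|u_i^-|^2+|u_i^+|^2)$. By~\eqref{eq:coth}, the average of
the right side over $i$ is $2Q_{m_N}-1$. The bound on $r$ follows from this,
Lemma~\ref{lem:ward}, and $\beta\geq1$.\qed

\end{document}
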